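# Symmetric modular circuits for AND: arbitrary groups and the size–depth tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ have $r\ge2$ distinct prime divisors. Pago determined the size of $\mathrm{MOD}_m$-circuits for $\mathrm{AND}_n$ that are symmetric under $\mathrm{Sym}_n$, or under the automorphism group of a tree of constant height $h$, when depth is unrestricted. He asked which other groups admit such bounds, and whether there is a size–depth tradeoff. We prove three results.

1. For every permutation group, the logarithm of the optimal size is $\Theta(k^{1/r}\log k)$ up to an additive $O(\log^2n)$, where $\mathrm{Alt}_k$ is the largest alternating section of the group.
2. We determine the size–depth tradeoff for every tree of constant height. For balanced trees, depth $2h$ is necessary and sufficient for optimal size.
3. A Sylow 2-subgroup of $\mathrm{Sym}_n$, for $n$ a power of two, already forces size $2^{\Omega(n^{c/d})}$ at depth $d$, where $c=c(m)>0$.

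## 1. Introduction

Fix an integer $m$ whose set $\Pi$ of prime divisors has size $r\ge2$. Logarithms are binary unless a base is shown, and $n\ge2$.

A *$\mathrm{MOD}_m$-circuit* is a directed acyclic multigraph with one source per variable and a designated output. An internal gate $g$ forms the sum $L_g\in\mathbb Z_m$ of its children, counted with multiplicity. It outputs 1 if and only if $L_g$ lies in its accepting set $R_g\subseteq\mathbb Z_m$. The *size* is the number of gates plus wires. The *depth* is the length of a longest path.

For $\Gamma\le\mathrm{Sym}_n$, a circuit is *$\Gamma$-symmetric* if every permutation of the variables in $\Gamma$ extends to an automorphism of the circuit fixing the output. Let $S(\Gamma)$ be the least size of a $\Gamma$-symmetric $\mathrm{MOD}_m$-circuit for $\mathrm{AND}_n$. Let $S_d(\Gamma)$ be the least size at depth at most $d$. All our lower bounds hold for the number of gates alone.

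Let $T=T(k_1,\dots,k_h)$ be the rooted tree with leaves on level 0 in which every node on level $i$ has $k_i\ge2$ children. Put $n_i=k_1\cdots k_i$ and $n_0=1$. The $n=n_h$ leaves are the variables. Symmetry under $\mathrm{Aut}(T)$ is called *nested block symmetry*.

### Previous results

Without symmetry, superpolynomial lower bounds for constant-depth $\mathrm{MOD}_m$-circuits computing AND have been open since [BST].

**Upper bounds.** Building on Barrington, Beigel and Rudich [BBR], depth-2 circuits of size $2^{O(n^{1/r}\log n)}$ were found by Idziak, Kawałek and Krzaczkowski [IKK] and by Chapman and Williams [CW]. For depth $d\ge3$, [IKK, Theorem 1.2] gives size
$$2^{O(n^{1/((r-1)(d-2)+\varpi)}\log n)},\tag{1}$$
where $\varpi\le r$ counts the primes $p\in\Pi$ with $p\ge r$.

**Lower bounds.** Kawałek and Weiß [KW] treated fully symmetric $\mathrm{MOD}_q\circ\mathrm{MOD}_p\circ\mathrm{AND}_{O(1)}$ circuits. The strongest results I know of are due to Pago [Pa]:
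$$S(\mathrm{Sym}_n)=2^{\Theta(n^{1/r}\log n)},\qquad S(\mathrm{Aut}(T))=2^{\Theta(k_{\max}^{1/r}\log k_{\max})}.$$
The second assumes that $h$ is constant and all $k_i>8$. Its upper bound has depth $2h$, and its lower bound does not improve when the depth is restricted. Krishan and Sarma [KS] obtained quantitatively weaker bounds for the same groups using torus polynomials.

Pago asks whether the optimal size can be reached at depth $h+1$, whether there is a size–depth tradeoff at all, and how small the symmetry group can be made.

### New results

A *section* of a group is a quotient of a subgroup.

**Theorem 1 (all groups).** Let $\Gamma\le\mathrm{Sym}_n$, and let $k$ be the largest integer such that $\mathrm{Alt}_k$ is a section of $\Gamma$. Then
$$2^{\Omega(k^{1/r}\log k)}\le S(\Gamma)\le 2^{O(k^{1/r}\log k+\log^2n)},$$
with constants depending only on $m$.

This contains both of Pago's lower bounds and assumes nothing about how $\Gamma$ acts. It shows that $S(\Gamma)\ge2^{n^{\Omega(1)}}$ holds if and only if $k\ge n^{\Omega(1)}$.

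**Theorem 2 (all depths).** Fix $h\ge1$ and $d\ge2$. For $T=T(k_1,\dots,k_h)$ define
$$\sigma=\min_{0=i_0\le i_1\le\dots\le i_{d-1}=h}\ \ \max_{0\le a<b\le d-1}\ \left(\frac{n_{i_b}}{n_{i_a}}\right)^{\frac1{(r-1)(b-a)+1}}.\tag{2}$$
Then, with constants depending only on $m,h,d$,
$$2^{\Omega(\sigma\log(2+k_{\min}/\sigma))}\le S_d(\mathrm{Aut}(T))\le2^{O(\sigma\log n)}.$$

The term $a=0$, $b=d-1$ shows that $\sigma\ge n^{1/((r-1)(d-1)+1)}$. Thus $\log S_d$ is always determined up to a factor $O(\log n)$. It is determined up to a constant factor when $k_{\min}\ge\sigma^{1+\varepsilon}$ for a fixed $\varepsilon>0$.

**Corollary 3.** Let $k_1=\dots=k_h=k$ and $d>h$, and put $\tau=\lceil h/(d-h)\rceil$. Then
$$S_d(\mathrm{Aut}(T))=2^{\Theta(k^{1/(r-1+1/\tau)}\log k)}.$$
In particular, size $2^{O(k^{1/r}\log k)}$ is attainable at depth $2h$ and at no smaller depth.

For example, for $m=6$ and a balanced tree of height 4:

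| depth $d$ | 2 | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|---|
| $\sigma$ | $k^2$ | $k^{4/3}$ | $k$ | $k^{4/5}$ | $k^{2/3}$ | $k^{2/3}$ | $k^{1/2}$ |

Taking $h=d-1$ and $k=\lceil n^{1/h}\rceil$, and fixing surplus variables, gives ordinary depth-$d$ circuits for $\mathrm{AND}_n$ of size $2^{O(n^{1/((r-1)(d-1)+1)}\log n)}$. This replaces $\varpi$ by $r$ in (1). For $m=30$ and $d=3$ it improves $n^{1/4}$ to $n^{1/5}$.

The last theorem concerns groups without large alternating sections. Let $W_h$ be the automorphism group of the complete binary tree of height $h$. It is a Sylow 2-subgroup of $\mathrm{Sym}_{2^h}$.

**Theorem 4 (unbounded height).** Let $\mu=\lceil\log m\rceil$ and $n=2^h$. For all $h\ge1$ and $d\ge2$,
$$\tfrac1{16}\,n^{1/(\mu(d-1))}\le\log S_d(W_h)\le\log n+O(n^{1/\lfloor d/2\rfloor}).$$
Moreover, every tree $T(k_1,\dots,k_h)$ with $n$ leaves, of any height, satisfies $\log S_d(\mathrm{Aut}(T))\ge\frac1{16}n^{1/(2\mu(d-1))}$.

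So the depth needed for polynomial-size $W_h$-symmetric circuits is $\Theta(\log n/\log\log n)$, as for parity in Håstad's theorem [Hå].

Apart from textbook facts, the proofs use one external result: Maróti's theorem on primitive groups, for the upper bound in Theorem 1. We prove no lower bound for circuits without symmetry.

## 2. Tools

### Conventions

We allow constant sources. They can be absorbed into accepting sets without affecting symmetry.

We may assume that $\Gamma$ *acts* on a $\Gamma$-symmetric circuit. To see this, give each gate a term: its label if it is a source, and otherwise its accepting set together with the multiset of terms of its children. The group acts on terms by renaming variables, and it preserves the set of terms that occur. Merging gates with equal terms preserves the computed function and increases neither size nor depth.

For this action, $(\pi g)(\pi x)=g(x)$. We use the following consequence repeatedly.

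> **Cancellation.** If a subgroup $H$ fixes a gate $g$ and an input $x$, then each $H$-orbit $O$ of children of $g$ contributes a multiple of $|O|$ to $L_g(x)$.

Indeed, all members of $O$ have the same value and the same wire multiplicity.

We also *prune* trees: keep the first $N_i\le k_i$ children of each node on level $i$, and set the discarded variables to 1. Every automorphism of the pruned tree extends to $T$. So pruning turns a symmetric circuit for AND into a symmetric circuit for AND on the pruned tree.

### Supports

The first lemma is a standard commutator argument.

**Lemma 5.** Let a group act on a set of size at most $S$, let $\omega$ be a point, and let $A_1,\dots,A_t$ be subgroups that centralise one another. Then the commutator subgroup $A_j'$ fixes $\omega$ for all but at most $2\log S$ indices $j$.

*Proof.* Let $H$ be the stabiliser of $\omega$ in $A=A_1\cdots A_t$. It has index at most $S$, and each $A_j$ is normal in $A$. Each of the chains
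$$H\le HA_1\le HA_1A_2\le\cdots,\qquad H\le HA_t\le HA_tA_{t-1}\le\cdots$$
has at most $\log S$ strict steps. So all but $2\log S$ indices $j$ satisfy both $A_j\le HA_1\cdots A_{j-1}$ and $A_j\le HA_{j+1}\cdots A_t$.

For such $j$ and $a,b\in A_j$, there are $u\in A_1\cdots A_{j-1}$ and $v\in A_{j+1}\cdots A_t$ with $au,bv\in H$. Then $[a,b]=[au,bv]\in H$. ∎

Supports are the usual tool for symmetric circuits [AD, DW, Pa]. We need a version that bounds the total support on a whole level, and that applies even when single blocks are smaller than $\log S$.

Let all $k_i\ge5$. Let $G=\mathrm{Alt}_{k_1}\wr\dots\wr\mathrm{Alt}_{k_h}$ consist of the automorphisms of $T$ that permute the child labels evenly at every node. Write $\mathrm{ch}(u)$ for the set of children of $u$. If $Y$ is a node or a set of siblings, let $G[Y]$ be the subgroup fixing every leaf not below $Y$.

For a set $Y$ of siblings, $G[Y]$ is generated by the groups $G[w]$, $w\in Y$, and a copy of $\mathrm{Alt}(Y)$. Hence:

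- If $|Y|\ge5$, then $G[Y]$ is perfect, and it is generated by the groups $G[F]$ for 5-element sets $F\subseteq Y$.
- If $Y$ and $Y'$ intersect and both have size at least 3, then $G[Y]$ and $G[Y']$ generate $G[Y\cup Y']$.

**Lemma 6.** Let $G$ act on a set of size at most $S$. For each $1\le i\le h$ there is a $G$-equivariant map assigning to each point $\omega$ a set $X_i(\omega)$ of nodes on level $i-1$, its *support*, such that:

(a) for each node $u$ on level $i$, the group $G[\mathrm{ch}(u)\setminus X_i(\omega)]$ fixes $\omega$;

(b) if $s=|X_i(\omega)|>0$, then $s\log(2+k_i/s)\le41\log S$.

*Proof.* For $u$ on level $i$, call $Y\subseteq\mathrm{ch}(u)$ *good* if $|Y|>k_i/2$ and $G[Y]$ fixes $\omega$. The union of two good subsets of $\mathrm{ch}(u)$ is good. Let $X_i(\omega)$ consist of the nodes on level $i-1$ that lie in no good set. This is equivariant and satisfies (a).

Take a maximal family of disjoint 5-element sets $F$ of siblings on level $i-1$ such that $G[F]$ does not fix $\omega$. Let $Z$ be its union. These groups are perfect and centralise one another, so $|Z|\le10\log S$ by Lemma 5.

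Put $z_u=|Z\cap\mathrm{ch}(u)|$, a multiple of 5, and $s_u=|X_i(\omega)\cap\mathrm{ch}(u)|$. If $z_u<k_i/2$, then $\mathrm{ch}(u)\setminus Z$ has at least 5 elements and is good by maximality, so $s_u\le z_u$. Otherwise $s_u\le k_i\le2z_u$. Summing over $u$ gives $s\le20\log S$.

By equivariance, the orbit of $\omega$ is at least as large as that of $X_i(\omega)$. Therefore
$$S\ge\prod_u\binom{k_i}{s_u}\ge(k_i/s)^s.$$
Now (b) follows from $\log(2+y)\le2+\max(0,\log y)$. ∎

Note that $s\log(2+k/s)$ is increasing in both $s$ and $k$.

## 3. Arbitrary groups: proof of Theorem 1

### Lower bound

We may assume $k\ge m\ge6$. Choose a minimal subgroup $K\le\Gamma$ that admits a surjection $\varphi:K\to\mathrm{Alt}_k$, and let $\Lambda=\ker\varphi$.

Take a $\Gamma$-symmetric circuit for AND with $S$ gates. The group $\mathrm{Alt}_k$ acts on the set of $\Lambda$-orbits of gates. Apply Lemma 6 with $h=1$ to this action, and let $X(g)\subseteq[k]$ be the support of the orbit $\Lambda g$.

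Some variable $x_i$ has nonempty support. Indeed, $K$ moves some $x_i$. By minimality of $K$, the stabiliser of $x_i$ does not map onto $\mathrm{Alt}_k$. So $\mathrm{Alt}_k$ does not fix $\Lambda x_i$, and $X(x_i)\ne\emptyset$ by Lemma 6(a).

Let $s=\lfloor(k/m)^{1/r}\rfloor$, and suppose that all supports have size at most $s$. Put
$$a=m\prod_{p\in\Pi}p^{\lfloor\log_ps\rfloor}\le k.$$
The identity $j\binom aj=a\binom{a-1}{j-1}$ shows that $m$ divides $\binom aj$ for $1\le j\le s$.

Choose an $a$-element set $A\subseteq[k]$ that meets $X(x_i)$. Let $x^*$ be the input in which a variable is 0 exactly when its support meets $A$. Then $x^*\ne\mathbf1$, and the group $U=\varphi^{-1}(\mathrm{Alt}(A))$ fixes both $x^*$ and $\mathbf1$.

We claim that $g(x^*)=g(\mathbf1)$ whenever $X(g)\cap A=\emptyset$. This holds for sources, and we proceed by induction.

Let $g$ be internal with $X(g)\cap A=\emptyset$. Then $\mathrm{Alt}(A)$ fixes $\Lambda g$, so the stabiliser $H$ of $g$ in $U$ maps onto $\mathrm{Alt}(A)$. Suppose a child $g'$ has $|X(g')\cap A|=j\ge1$. Its $H$-orbit maps equivariantly onto the set of all $j$-subsets of $A$, so the size of the orbit is divisible by $\binom aj$. By cancellation, the orbit contributes 0 to $L_g$ on both inputs. All other children agree on the two inputs by induction. This proves the claim.

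The support of the output is $\mathrm{Alt}_k$-invariant and has size less than $k$, so it is empty. Hence the circuit accepts $x^*$, a contradiction.

Some support therefore has size greater than $(k/m)^{1/r}$. Lemma 6(b) gives $\log S=\Omega(k^{1/r}\log k)$. ∎

### Upper bound

We use the following result, which depends on the classification of finite simple groups.

**Theorem (Maróti [Ma, Theorem 1.1]).** A primitive permutation group $H$ of degree $N$ satisfies one of the following.

1. $(\mathrm{Alt}_b)^t\le H\le\mathrm{Sym}_b\wr\mathrm{Sym}_t$, acting on $t$-tuples of $j$-subsets of $[b]$, so that $N=\binom bj^t$.
2. $H$ is one of the Mathieu groups $M_{11},M_{12},M_{23},M_{24}$ in its 4-transitive action.
3. $|H|\le N^{1+\log N}$.

Let $B(N)=2^{O(N^{1/r}\log N)}$ be an increasing upper bound on $S_2(\mathrm{Sym}_N)$. Such a bound is given by [IKK], and by the case $h=1$, $d=2$ of Section 5.

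*Substitution.* Suppose a group acts on a circuit of AND gates. For one gate $v$ in each orbit, choose a $\mathrm{MOD}_m$-circuit for the AND of its children that is symmetric under the group induced by the stabiliser of $v$. Transport it to the other gates of the orbit along coset representatives. The resulting $\mathrm{MOD}_m$-circuit is symmetric under the whole group.

*Structure trees.* Every permutation group of degree $N$ preserves a tree with its points as leaves and at most $2N$ nodes, built as follows. On each orbit take a maximal chain of invariant partitions. Then join the orbits by a binary tree that is fixed pointwise. By maximality, the stabiliser of each internal node within an orbit acts primitively on its children.

By substitution in the structure tree of $\Gamma$, it suffices to show
$$S(H)\le N^{O(\log N)}B(k)$$
for every primitive group $H$ of degree $N\le n$ that is a section of $\Gamma$.

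*Cases 2 and 3.* We show $S(H)=O(N|H|)$. Take $p\in\Pi$ and a Sylow $p$-subgroup $P$ of $H$. Primitive $p$-groups have degree $p$, so the structure tree of $P$ has fan-ins $2$ and $p$. Both are less than $m$, so each AND in this tree is a single $\mathrm{MOD}_m$ gate. This gives a $P$-symmetric circuit of size $O(N)$.

Take one translate of this circuit for each coset of $P$ in $H$. Feed their outputs into a gate that accepts the residues not divisible by $p$. Since $p\nmid[H:P]$, the resulting $H$-symmetric circuit computes AND.

*Case 1.* Here $b\le k$ and $t\le\log N$, and we may assume $1\le j\le b/2$. For every tuple $I=(I_1,\dots,I_t)$ of subsets of $[b]$ of size at most $j$, let $f_I$ be the AND of all variables whose index contains $I$ coordinatewise. There are at most $((j+1)\binom bj)^t\le N^2$ such tuples. If all $|I_i|=j$, then $f_I$ is a variable. Otherwise
$$f_I=\bigwedge_{i:\,|I_i|<j}\ \bigwedge_{c\notin I_i}f_{(I_1,\dots,I_i\cup\{c\},\dots,I_t)}.$$
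This is an $H$-symmetric circuit with output $f_{(\emptyset,\dots,\emptyset)}$. It has $N^{O(1)}$ AND gates, each of fan-in at most $\max(b,t)$. Substitution gives size $N^{O(1)}(B(k)+B(t))$, and $B(t)\le2^{O(t)}=N^{O(1)}$. ∎

## 4. The tradeoff: lower bound

Put $D=d-1$, and note that $\sigma>1$. The plan is to prune $T$ so that the branching numbers on selected ranges of levels contain large powers of selected primes. Each change of prime along a path in the circuit will use up one such range. We first choose the ranges.

**Lemma 7.** There are reals $\alpha_{i,p}\ge0$ with $\sum_{p\in\Pi}\alpha_{i,p}\le\log_\sigma k_i$, and levels $\ell(t,p)\in[h]$ for $0\le t\le D$ with $\ell(0,p)=1$, such that the following holds. For $1\le t\le D$, $p\in\Pi$ and $i=\max_{q\ne p}\ell(t-1,q)$,
$$\ell(t,p)\ge\max\{i,\ell(t-1,p)\}\qquad\text{and}\qquad\sum_{j=i}^{\ell(t,p)}\alpha_{j,p}\ge1.\tag{3}$$

*Proof.* Put $z_i=\log_\sigma n_i$, and identify level $i$ with the interval $(z_{i-1},z_i]$. Set $i_0=0$ and $F_1=r$. As long as $F_t\le z_h$, define $i_t$ and $F_{t+1}$ by
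$$z_{i_t}<F_t\le z_{i_t+1},\qquad F_{t+1}=\min\{F_t+r-1,\ z_{i_t}+r\}.$$
Both sequences are nondecreasing. Indeed, if $i_{t-1}\le i_t$, then
$$F_t\le z_{i_{t-1}}+r\le z_{i_t}+r,\tag{4}$$
so $F_{t+1}\ge F_t$.

We claim that $F_t\le z_h$ for all $t\le D$. Otherwise, let $t\le D$ be the first index with $F_t>z_h$, and set $i_t=\dots=i_D=h$. For $a<b$ with $a<t$,
$$z_{i_b}<F_{\min(b,t)}\le F_{a+1}+(r-1)(b-a-1)\le z_{i_a}+(r-1)(b-a)+1.$$
For $t\le a<b$ we have $z_{i_b}=z_{i_a}$. So every term of the maximum in (2) is less than $\sigma$ for this sequence, a contradiction.

We now colour $(0,F_t]$ with primes, for $t=1,\dots,D$ in turn. At stage $t$, the window $(F_t-r,F_t]$ will consist of $r$ unit intervals of distinct colours. We define $\ell(t,p)$ as the level containing the right endpoint of the unit of colour $p$ in this window.

The number $\alpha_{i,p}$ is the measure of colour $p$ in level $i$. These measures will never decrease, so (3) remains true once it is established.

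At stage 1, colour the $r$ units in any order. Then (3) holds with $i=1$. There are two cases for passing from stage $t$ to stage $t+1$.

*Case A: $F_{t+1}=F_t+r-1$.* Let $p_1,\dots,p_r$ be the colours of the window in order. Append units of colours $p_1,\dots,p_{r-1}$. These lie after $F_t$, so (3) holds for these primes. The unit of $p_r$ is still $(F_t-1,F_t]$. The stage-$t$ units of all other primes end by $F_t-1$, so (3) holds for $p_r$ too.

*Case B: $F_{t+1}=z_{i_t}+r<F_t+r-1$.* The interval $(z_{i_t},F_t]$ lies within level $i_t+1$. By (4) it also lies within the current window. It therefore consists of a possibly empty part of one unit, followed by full units, all of distinct colours.

Reorder this interval so that the partial unit comes last. This changes no $\alpha_{i,p}$. Then complete the partial unit and append units of the missing colours, filling $(z_{i_t},z_{i_t}+r]$. The new window lies in levels $\ge i_t+1$, while all $\ell(t,q)\le i_t+1$. So (3) holds for every prime. ∎

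### Pruning

Let $M=m^{md}$. We may assume that all $k_i\ge M$. To arrange this, prune each level with $k_i<M$ to a single child and delete that level. This decreases $\sigma$ by a factor of at most $M^h$ and does not decrease $k_{\min}$. If no level remains, then $n$ is bounded and there is nothing to prove.

Apply Lemma 7. Let $Q_{i,p}$ be the largest power of $p$ not exceeding $\max(1,\sigma^{\alpha_{i,p}}/M)$. Then
$$Q_{i,p}\ge\frac{\sigma^{\alpha_{i,p}}}{Mm},\qquad M\prod_{p\in\Pi}Q_{i,p}\le k_i.$$
For the second inequality, either all the $Q_{i,p}$ equal 1, or one of them is at most $\sigma^{\alpha_{i,p}}/M$.

Let $N_i$ be the largest multiple of $M\prod_pQ_{i,p}$ not exceeding $k_i$, so that $N_i\ge k_i/2$. Prune to $T(N_1,\dots,N_h)$, and let $G$ be the iterated wreath product of alternating groups on this tree.

The *$p$-part* of a positive integer is the largest power of $p$ dividing it. Put $\theta=\sigma/(m^d(Mm)^h)$. For $t,p,i$ as in (3),
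$$\text{the }p\text{-part of }N_iN_{i+1}\cdots N_{\ell(t,p)}\text{ is at least }m^d\theta.\tag{5}$$

Let the pruned circuit have $S$ gates and depth at most $d$. Apply Lemma 6 to the action of $G$ on its gates. We will show that some support has size at least $\theta$. Lemma 6(b) then gives
$$41\log S\ge\theta\log\bigl(2+k_{\min}/(2\theta)\bigr),$$
which is the lower bound in Theorem 2.

### The induction

Suppose that all supports have size less than $\theta$.

Call a function *$v$-blind* if it takes the same value on any two inputs that agree outside the subtree of $v$ and are each constant on the leaves below $v$. Such inputs are fixed by $G[v]$. For $p\in\Pi$, let $m_p$ be the $p$-part of $m$.

**Claim.** Let $0\le t\le D$ and $p\in\Pi$. Let $v$ be a node on a level $j\ge\ell(t,p)$, and let $g$ be an internal gate of depth at most $t+1$. If the orbit size $|G[v]g|$ has $p$-part at most $m^{D-t}$, then $L_g\bmod m_p$ is $v$-blind.

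*Proof.* We use induction on $t$. Let $H$ be the stabiliser of $g$ in $G[v]$. By cancellation, we may ignore the $H$-orbits of children whose size is divisible by $m_p$. It suffices to show that every remaining child $g'$ is $v$-blind.

The orbit size $|G[v]g'|$ divides $|G[v]g|\cdot|Hg'|$. Therefore
$$\text{the }p\text{-part of }|G[v]g'|\text{ is at most }m^{D-t+1}\le m^d.\tag{6}$$

A variable below $v$ has orbit size $N_1\cdots N_j$. This is a multiple of $M$, whose $p$-part exceeds $m^d$. So if $g'$ is a source, it is a constant or a variable outside the subtree of $v$, and it is $v$-blind. This settles the case $t=0$.

Now let $g'$ be internal, so $t\ge1$. By (6), the inequality $j\ge\ell(t-1,p)$ and induction, $L_{g'}\bmod m_p$ is $v$-blind.

It remains to treat the primes $q\ne p$. Put $i=\max_{q\ne p}\ell(t-1,q)\le j$, and let $X$ be the part of $X_i(g')$ below $v$. The group $G[v]$ is transitive on the $N_i\cdots N_j$ nodes of level $i-1$ below $v$. Count the pairs consisting of a gate in $G[v]g'$ and one of these nodes in its support. This shows that
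$$N_i\cdots N_j\ \text{ divides }\ |G[v]g'|\cdot|X|.$$
If $X\ne\emptyset$, then (6) makes the $p$-part of the right side less than $m^d\theta$, contradicting (5). So $X=\emptyset$.

By Lemma 6(a), $G[u]$ fixes $g'$ for every node $u$ on level $i$ in the subtree of $v$. Let $q\ne p$. Since $i\ge\ell(t-1,q)$, induction shows that $L_{g'}\bmod m_q$ is $u$-blind for each such $u$. Switching these subtrees from all zeros to all ones, one at a time, shows that it is $v$-blind.

By the Chinese remainder theorem, $L_{g'}$ is $v$-blind, and hence so is $g'$. ∎

Apply the Claim for every $p$, with $t=D$, $v$ the root and $g$ the output. The circuit takes the same value on $\mathbf0$ and $\mathbf1$, so it does not compute AND. This contradiction proves the lower bound in Theorem 2. ∎

## 5. The tradeoff: upper bound

As in [BBR], we test whether a count is zero by computing its residues modulo prime powers. As in [IKK], we pass linear combinations of gates to the next layer without evaluating them.

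The additional step is identity (9) below. It lets the next layer count a predicate modulo the same prime that produced it. This costs degree, and we carry that cost from layer to layer.

### Signals

A *$(t,p)$-signal* is a Boolean function of the input, given as an affine combination modulo $p$ of gates of depth at most $t$. It is also a $(t+1,p)$-signal. The next lemma is a symmetric, multi-prime form of [IKK, Fact 3.3].

**Lemma 8.** Let $J$ be a set of signals, each a $(t,q)$-signal for some $q\in\Pi\setminus\{p\}$. Their product is an $\mathbb F_p$-linear combination of at most $2m^{|J|}$ gates of depth at most $t+1$. The construction uses no ordering of $J$.

*Proof.* Put $m'=\prod_{q\in\Pi\setminus\{p\}}q$. For $f\in J$ with prime $q$, let $u_f=(m'/q)(1-f)\in\mathbb Z_{m'}$. This is an affine combination of gates modulo $m'$, and it vanishes if and only if $f=1$.

Define $\chi_q:\mathbb Z_q\to\{0,\pm1\}$ by $\chi_q(0)=1$, $\chi_q(1)=-1$ and $\chi_q=0$ elsewhere. Put $\chi(c)=\prod_{q\ne p}\chi_q(c\bmod q)$. Then $\chi(0)=1$, and $\chi$ sums to zero on every nontrivial subgroup of $\mathbb Z_{m'}$.

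As $\lambda$ ranges over $\mathbb Z_{m'}^J$, the sum $\sum_f\lambda_fu_f$ is equidistributed on the subgroup generated by the $u_f$. Hence, in $\mathbb F_p$,
$$\prod_{f\in J}f=(m')^{-|J|}\sum_{\lambda\in\mathbb Z_{m'}^J}\chi\Bigl(\sum_f\lambda_fu_f\Bigr).$$
Since $m'$ divides $m$, each summand is a difference of two $\mathrm{MOD}_m$ gates. ∎

Consequently, a Boolean-valued $\mathbb F_p$-polynomial in such signals is a $(t+1,p)$-signal.

We also need a standard fact. Let $y$ be a sum of bits, $Q$ a power of $p$, and $0\le a<Q$. By Lucas' theorem,
$$[y\equiv a\bmod Q]\equiv\binom{y+Q-1-a}{Q-1}\pmod p.\tag{7}$$
By Vandermonde's identity, this is a symmetric polynomial of degree at most $Q-1$ in the bits.

### The construction

Fix a sequence attaining the minimum in (2), and put $K_t=n_{i_t}/n_{i_{t-1}}$. We work on the coarser tree with branching numbers $K_1,\dots,K_D$, some of which may equal 1. The group $\mathrm{Aut}(T)$ acts on it.

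Define $\rho_0=1$ and $\rho_t=\max\{1,\rho_{t-1}K_t/\sigma^{r-1}\}$. Unrolling this recursion and using (2),
$$\rho_t=\max_{0\le a\le t}\frac{K_{a+1}\cdots K_t}{\sigma^{(r-1)(t-a)}}\le\sigma,\qquad\text{so}\qquad\rho_{t-1}K_t\le\sigma^r.\tag{8}$$

For a word $\eta\in\Pi^t$, put $c_{\eta,p}=\rho_t$ if $\eta$ ends in $p$, and $c_{\eta,p}=1$ otherwise. Thus $\prod_pc_{\eta,p}=\rho_t$.

For each node $v$ on level $t$ and each $\eta\in\Pi^t$, we construct a Boolean function $\beta_\eta(v)$ with two properties.

- **(I)** Some variable below $v$ is 0 if and only if $\beta_\eta(v)=1$ for some $\eta$.
- **(II)** For each $p$, the function $\beta_\eta(v)$ is an $\mathbb F_p$-polynomial of degree $O(c_{\eta,p})$ in $(t,q)$-signals with $q\ne p$.

For $t=0$, take $1-x_v$, which is a $(0,q)$-signal for every $q$.

Now let $v$ be on level $t\ge1$ and let $\eta\in\Pi^{t-1}$. Write $c_p=c_{\eta,p}$ and
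$$y=\sum_{u\in\mathrm{ch}(v)}\beta_\eta(u)\in\{0,\dots,K_t\}.$$
Let $Q_p$ be the least power of $p$ exceeding $\sigma/c_p$. By (8),
$$Q_pc_p\le p\sigma,\qquad\prod_pQ_p>\sigma^r/\rho_{t-1}\ge K_t.$$

For each residue $a$ modulo $Q_p$, define
$$E_{v,\eta,p,a}=[y\equiv a\bmod Q_p].$$
By (7) and (II), this is an $\mathbb F_p$-polynomial of degree $O(\sigma)$ in $(t-1,q)$-signals with $q\ne p$. Lemma 8 makes it a $(t,p)$-signal. Set
$$\beta_{\eta p}(v)=1-E_{v,\eta,p,0}.$$

Property (I) holds because $y\ne0$ if and only if some $Q_p$ does not divide $y$. Property (II) for $\beta_{\eta p}(v)$ holds with degree 1 at every prime other than $p$.

For the prime $p$ itself, put
$$R=\prod_{q\ne p}Q_q>\sigma^{r-1}c_p/\rho_{t-1},$$
and let $Q\ge1$ be the least power of $p$ with $QR>K_t$. The count $y$ is determined by its residues modulo $Q$ and modulo the $Q_q$ with $q\ne p$. Hence
$$\beta_{\eta p}(v)=\sum_{\substack{0\le a\le K_t\\ Q_p\nmid a}}[y\equiv a\bmod Q]\prod_{q\ne p}E_{v,\eta,q,\,a\bmod Q_q}.\tag{9}$$
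Expand the first factor using (7) and (II). The right side becomes an $\mathbb F_p$-polynomial of degree $O((Q-1)c_p)+r-1$ in $(t,q)$-signals with $q\ne p$.

Either $Q=1$ or $Q\le pK_t/R$. In both cases,
$$(Q-1)c_p\le pK_t\rho_{t-1}/\sigma^{r-1}\le p\rho_t.$$
This proves (II).

**Output.** At the root $v$, define for each $p$
$$B_p=1-\prod_{\eta\in\Pi^{D-1}}E_{v,\eta,p,0}.$$
The number of factors is constant. Substituting their defining polynomials expresses $B_p$ as an $\mathbb F_p$-polynomial of degree $O(\sigma)$ in $(D-1,q)$-signals with $q\ne p$. So $B_p$ is a $(D,p)$-signal.

By (I), the input is $\mathbf1$ if and only if all $B_p$ vanish. This is equivalent to $\sum_p(m/p)B_p\equiv0\pmod m$, which one gate of depth at most $D+1=d$ can test.

**Size.** There are $O(n\sigma)\le O(n^2)$ signals. Lemma 8 is applied only to sets of $O(\sigma)$ of them. Wire multiplicities can be reduced modulo $m$. So the size is $n^{O(\sigma)}$.

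**Symmetry.** Each signal is indexed by a node and by data that do not depend on the node. Its defining polynomial has the same form at all nodes of a level and treats their children symmetrically. A tree automorphism therefore permutes the signals compatibly with their polynomials. It permutes the gates of Lemma 8 by acting on their indices $(J,\lambda)$, and it fixes the output.

This completes the proof of Theorem 2. ∎

**Remark.** The lower bound cannot be raised to $2^{\Omega(\sigma\log n)}$ for all trees. Take $h=d=2$ and $k_1=\Theta(\log n)$, so that $\sigma=n^{1/r}$. Apply (7), with $Q=\Theta(k_2^{1/r})$, to the negated ANDs of the $k_2$ bottom blocks. This gives $n^{O(k_2^{1/r})}$ monomials in the variables, each of degree $O(k_1k_2^{1/r})$. Lemma 8 and the same output gate give size $2^{O(k_2^{1/r}\log n)}=2^{o(\sigma\log n)}$.

### Proof of Corollary 3

Put $w=r-1+1/\tau$. We show that $\sigma=k^{1/w}$. A sequence in (2) divides the $h$ levels into $d-1$ consecutive segments, some possibly empty.

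For the upper bound on $\sigma$, divide the levels into $d-h$ runs of at most $\tau$ levels each. Make each level a segment, and put an empty segment between consecutive runs. A window with $a$ nonempty and $b$ empty segments has $a\le\tau(b+1)$. Hence
$$aw\le(r-1)a+b+1\le(r-1)(a+b)+1,$$
which gives $\sigma\le k^{1/w}$.

For the lower bound, consider any division. If some segment contains at least two levels, the maximum in (2) is at least $k^{2/r}\ge k^{1/w}$. Otherwise exactly $d-1-h$ segments are empty, so some $\tau$ consecutive segments are nonempty. They contribute $k^{\tau/((r-1)\tau+1)}=k^{1/w}$.

Since $w\ge1+1/h$, the two bounds in Theorem 2 match. Finally, $w=r$ if and only if $d\ge2h$. For $h\ge2$, the case $d=2h-1$ rules out all smaller depths as well. For $h=1$, a symmetric circuit of depth 1 cannot compute $\mathrm{AND}_n$ once $n\ge m$. ∎

## 6. Binary trees: proof of Theorem 4

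The orbits of a 2-group give no cancellation modulo odd primes. We obtain it from the input instead.

Define a set $Y_j$ of leaves in the binary tree of height $j\mu$ as follows. Let $Y_0$ be the single leaf. Let $Y_{j+1}$ consist of copies of $Y_j$ in $m$ of the $2^\mu$ subtrees of height $j\mu$.

**Lemma 9.** Every $W_{j\mu}$-invariant multilinear polynomial $P$ over $\mathbb Z_m$ of degree less than $2^j$ satisfies $P(\mathbf1_{Y_j})=P(\mathbf0)$.

*Proof.* It suffices to show that in each orbit of nonempty sets of fewer than $2^j$ leaves, the number of members contained in $Y_j$ is divisible by $m$. This is vacuous for $j=0$.

Consider such an orbit for $j+1$. All its members meet the same number of subtrees of height $j\mu$. If that number is one, then each of the $m$ copies of $Y_j$ contains equally many members, and we are done.

Otherwise, split the orbit into orbits of the subgroup $(W_{j\mu})^{2^\mu}$. Each of these is a product of orbits, one per subtree, so its number of members inside $Y_{j+1}$ is a product of counts. At least two factors concern nonempty sets, so one concerns nonempty sets of size less than $2^j$. That factor is zero if its subtree contains no copy of $Y_j$. Otherwise it is divisible by $m$ by induction. ∎

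Fix $S\ge2$. Let $j$ be least with $2^j>2\log S$, so that $2^j\le4\log S$. Put $h_1=\mu$ and $h_{t+1}=h_t+1+j\mu$.

**Lemma 10.** For each $t\ge1$ there is a nonempty set $Z_t$ of leaves in the binary tree of height $h_t$ with the following property. Every $W_{h_t}$-symmetric circuit of depth at most $t$ with at most $S$ gates takes the same value on $\mathbf1$ and on the input whose zero set is $Z_t$.

*Proof.* At depth 1, all variables enter the output with equal multiplicity. So any $m$ leaves can serve as $Z_1$.

For the inductive step, consider the $2^{j\mu}$ nodes $w$ on level $h_t+1$ of the tree of height $h_{t+1}$. Let $y=(y_w)$ be a Boolean vector. Define the input $x(y)$ to have zeros on a copy of $Z_t$ in the left subtree of each $w$ with $y_w=1$, and ones elsewhere.

Take a symmetric circuit of depth at most $t+1$ with at most $S$ gates. Its output is either a constant, in which case there is nothing to prove, or an internal gate. Let $g$ be a child of the output.

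Let $A_w$ be the group of tree automorphisms that move only leaves below $w$. By Lemma 5, $A_w'$ fixes $g$ for all but $2\log S$ nodes $w$. We show that $g(x(y))$ does not depend on $y_w$ when $A_w'$ fixes $g$.

For $\pi\in W_{h_t}$, let $(\pi,\pi^{-1})$ act by $\pi$ on the left subtree of $w$ and by $\pi^{-1}$ on the right subtree. It is a commutator of $(\pi,1)$ with the swap of the two subtrees, so it fixes $g$.

Take the subcircuit with output $g$, and fix all variables outside the left subtree of $w$ according to $x(y)$. The right subtree is then all ones, so $(\pi,\pi^{-1})$ preserves this restriction. The restricted circuit is therefore $W_{h_t}$-symmetric, and it has depth at most $t$. By induction, it takes the same value for $y_w=0$ and $y_w=1$.

Thus each child of the output depends on at most $2\log S<2^j$ coordinates of $y$. So the unique multilinear polynomial over $\mathbb Z_m$ representing $y\mapsto L_{\mathrm{out}}(x(y))$ has degree less than $2^j$. It is $W_{j\mu}$-invariant, because permuting the subtrees of the nodes $w$ rigidly by $\pi\in W_{j\mu}$ sends $x(y)$ to $x(\pi y)$.

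By Lemma 9, the zero set of $x(\mathbf1_{Y_j})$ serves as $Z_{t+1}$. It does not depend on the circuit. ∎

**Lower bound.** Suppose a $W_h$-symmetric circuit of depth at most $d$ with $S$ gates computes AND. If $h\ge h_d$, set all variables outside one subtree of height $h_d$ to 1. The result contradicts Lemma 10. Hence
$$h<\mu+(d-1)(1+j\mu)\le\mu(d-1)(j+2),$$
and so $n^{1/(\mu(d-1))}<2^{j+2}\le16\log S$.

For a general tree, prune level $i$ to $2^{\lfloor\log k_i\rfloor}\ge\sqrt{k_i}$ children. The pruned tree has $2^{h'}\ge\sqrt n$ leaves for some $h'$, and its automorphism group contains $W_{h'}$. The bound just proved then applies.

**Upper bound.** Divide the levels of the binary tree into $\lfloor d/2\rfloor$ nearly equal segments. This gives a tree of fewer than $n$ nontrivial AND gates, each of fan-in at most $2n^{1/\lfloor d/2\rfloor}$. Replace each gate of fan-in $N$ by a fully symmetric depth-2 circuit of size $B(N)\le2^{O(N)}$. ∎

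## References

- [AD] M. Anderson, A. Dawar. *On symmetric circuits and fixed-point logics.* Theory of Computing Systems 60 (2017). arXiv:1401.1125.
- [BBR] D. A. M. Barrington, R. Beigel, S. Rudich. *Representing Boolean functions as polynomials modulo composite numbers.* Computational Complexity 4 (1994).
- [BST] D. A. M. Barrington, H. Straubing, D. Thérien. *Non-uniform automata over groups.* Information and Computation 89 (1990).
- [CW] B. Chapman, R. Williams. *Smaller ACC⁰ circuits for symmetric functions.* ITCS 2022.
- [DW] A. Dawar, G. Wilsenach. *Symmetric arithmetic circuits.* arXiv:2002.06451.
- [Hå] J. Håstad. *Almost optimal lower bounds for small depth circuits.* STOC 1986.
- [IKK] P. M. Idziak, P. Kawałek, J. Krzaczkowski. *Complexity of modular circuits.* LICS 2022. arXiv:2106.02947.
- [KS] V. Krishan, J. Sarma. *On CC⁰ lower bounds for AND via torus polynomials.* arXiv:2607.10236.
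- [KW] P. Kawałek, A. Weiß. *Violating Constant Degree Hypothesis requires breaking symmetry.* STACS 2025. arXiv:2311.17440.
- [Ma] A. Maróti. *On the orders of primitive groups.* Journal of Algebra 258 (2002).
- [Pa] B. Pago. *Optimal lower bounds for symmetric modular circuits.* ICALP 2026. arXiv:2604.04760.
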